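\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainth}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Metmu}{\mathcal{N}_\mu}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[Scalar curvature along generic Ebin geodesics]{A pointwise approach to scalar curvature along generic Ebin geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be a compact Riemannian manifold. B\"ohm, Buttsworth and Clarke proved that if $\dim(M)\ge 5$, then the scalar curvature tends uniformly to $-\infty$ along the volume-preserving Ebin geodesics leaving $g_0$ in an open and dense set of directions. We give a short, self-contained proof, consisting of one pointwise inequality and one dimension count. A refinement of the inequality extends the theorem to dimension four, which had been left open.
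\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In dimensions $n\ge 3$ there is no topological obstruction to negative scalar curvature \cite{Aub}, nor to negative Ricci curvature \cite{Lo}. A theorem of B\"ohm, Buttsworth and Clarke \cite{BBC} says that for $n\ge5$, very negative scalar curvature is what one typically reaches by following a geodesic in the space of metrics with fixed volume density. The purpose of this paper is to give an elementary proof of their theorem.

Let $(M,g_0)$ be a compact Riemannian manifold without boundary, of dimension $n$ and with volume density $\mu$. We write $\Metmu$ for the space of smooth metrics on $M$ with volume density $\mu$, and $R(g)$ for the scalar curvature of $g$. The tangent space $T_{g_0}\Metmu$ consists of the smooth tensors $h=g_0(H\,\cdot\,,\cdot)$ with $H$ self-adjoint and trace-free. The geodesic of Ebin's $L^2$-metric on $\Metmu$ with initial velocity $h$ is
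\[
\gamma_h(t)=g_0(e^{tH}\,\cdot\,,\cdot),
\]
see \cite{Eb,FG}. Nothing else about the $L^2$-metric will be needed.

\begin{mainth}[B\"ohm--Buttsworth--Clarke]\label{thm:main}
If $n\ge5$, then there is a set $\Y\subset T_{g_0}\Metmu$, open and dense in the $C^\infty$ topology, such that $R(\gamma_h(t))\to-\infty$ uniformly on $M$ as $t\to\infty$, for each $h\in\Y$.

More precisely, $\Y$ is open in the $C^1$ topology, and there is a function $\epsilon:\Y\to(0,\infty)$, continuous in the $C^2$ topology, with
\begin{equation}\label{eq:rate}
R(\gamma_h(t))\le -e^{\epsilon(h)t}\quad\text{on $M$, for all } t\ge 1/\epsilon(h).
\end{equation}
\end{mainth}

The statement fails for $n=2$ by the Gauss--Bonnet theorem, and for $n=3$ by \cite[Lemma 4.1]{BBC}. The remaining dimension was left open in \cite[Remark 6.17]{BBC}, and our method settles it.

\begin{mainth}\label{thm:four}
The conclusions of Theorem \ref{thm:main} also hold for $n=4$.
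\end{mainth}

Let us describe the proof. In \cite{BBC}, the curvature is computed in local frame fields $(u_i)$ which put $H$ into block diagonal form. As for homogeneous metrics \cite{BWZ}, the dominant terms are negative multiples of $g_0([u_1,u_j],u_k)^2$, and transversality prevents them from vanishing simultaneously. We owe this strategy to \cite{BBC}. Most of the work there is caused by multiple eigenvalues of $H$. They are handled by eigenvalue clustering, a Whitney stratification of the symmetric matrices, tables of multiplicities and successive local perturbations, with a separate argument for $n=5$.

Two observations replace all of these steps. First, $e^{tH}$ is smooth even where the eigenvectors of $H$ are not. We therefore differentiate first, and diagonalize afterwards in a single tangent space. This bounds $R(\gamma_h(t))$ from above with an error term which does not depend on the gaps between the eigenvalues (Section \ref{sec:curv}). Second, if this bound gives no decay at a point, then the $1$-jet of $h$ satisfies one equation for each pair $1<j<k$ whose eigenvalues differ. For a pair whose eigenvalues agree, an equation can be imposed by rotating the eigenvectors. Hence there are $\binom{n-1}{2}$ equations whatever the multiplicities are, and $\binom{n-1}{2}>n$ for $n\ge5$ (Section \ref{sec:pert}). Section \ref{sec:four} proves Theorem \ref{thm:four} and is not needed for Theorem \ref{thm:main}.

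The tools are classical. Lemma \ref{lem:scal} is a covariant form of the curvature formula in unimodular coordinates used in general relativity, and Lemma \ref{lem:sard} is the usual parametric transversality argument \cite[Chapter 3]{Hi}. Trading equal eigenvalues for rotations is in the spirit of von Neumann and Wigner \cite{vNW}. For the effect of a single non-integrable distribution on scalar curvature, see \cite{Ng} and also \cite{Na}, from which we borrow the word `twisted'. No result of \cite{BBC} enters our proofs. In particular, we neither use nor reprove the description of the multiplicity locus given there.

\section{Pointwise behaviour of scalar curvature}\label{sec:curv}

\subsection{Metrics with the same volume density}
Throughout, $\nabla$ is the Levi-Civita connection of $g_0$. Norms are taken with respect to $g_0$, and $\|h\|_{C^r}=\sum_{m\le r}\max_M|\nabla^mh|$. We will use the symmetric polynomial
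\[
q(x,y,z)=x^2+y^2+z^2-2xy-2yz-2zx .
\]

\begin{lem}\label{lem:scal}
Let $g\in\Metmu$, let $E_1,\dots,E_n$ be a $g$-orthonormal basis of $T_pM$, and put $a_{ijk}=(\nabla_{E_i}g)(E_j,E_k)$ and $q_{ijk}=q(a_{ijk},a_{jik},a_{kij})$. Then $q_{ijk}$ is symmetric in its indices, and at $p$ we have
\begin{equation}\label{eq:scal}
R(g)=g^{ij}\Ric(g_0)_{ij}-\nabla_i\nabla_jg^{ij}-\tfrac1{12}\sum_{i,j,k}q_{ijk}.
\end{equation}
Here $g^{ij}$ is the inverse of $g$, and the first two terms are full contractions.
\end{lem}

\begin{proof}
The symmetry follows from $a_{ijk}=a_{ikj}$. In this proof, repeated indices are summed. The Levi-Civita connection of $g$ differs from $\nabla$ by the tensor
\[
\Gamma^k_{ij}=\tfrac12g^{kl}(\nabla_ig_{jl}+\nabla_jg_{il}-\nabla_lg_{ij}).
\]
Both connections preserve $\mu$, so $\Gamma^k_{kj}=0$. The usual formula for the change of the Ricci tensor thus reduces to
\[
\Ric(g)_{ij}=\Ric(g_0)_{ij}+\nabla_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}.
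\]
Moreover $\nabla_kg^{ij}=-\Gamma^i_{kl}g^{lj}-\Gamma^j_{kl}g^{il}$, and contracting gives $g^{ij}\Gamma^k_{ij}=-\nabla_jg^{kj}$. By the product rule, $g^{ij}\nabla_k\Gamma^k_{ij}=-\nabla_i\nabla_jg^{ij}+2g^{ij}\Gamma^k_{il}\Gamma^l_{jk}$. Hence
\[
R(g)=g^{ij}\Ric(g_0)_{ij}-\nabla_i\nabla_jg^{ij}+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
In the basis $(E_i)$, the last term is $\frac14\sum_{i,j,k}\big(a_{ijk}^2-(a_{jik}-a_{kij})^2\big)$. Averaging over the cyclic permutations of $i,j,k$ gives \eqref{eq:scal}.
\end{proof}

\subsection{An upper bound along Ebin geodesics}
Let $P$ be the bundle of $g_0$-orthonormal bases $u=(u_1,\dots,u_n)$ of the tangent spaces of $M$. It is a compact manifold of dimension $n+\binom n2$. For $h\in T_{g_0}\Metmu$ and $u\in P$ we set
\[
h_{jk}=h(u_j,u_k),\qquad \lambda_j=h_{jj},\qquad h_{ijk}=(\nabla_{u_i}h)(u_j,u_k).
\]
We call $u$ an \emph{eigenframe} of $h$ if $h_{jk}=0$ for $j\ne k$ and $\lambda_1\le\dots\le\lambda_n$. Every point of $M$ carries an eigenframe, and $\lambda_1\le0$ since $h$ is trace-free. Given an eigenframe and $t>0$, we put
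\[
\kappa_{ijk}=\lambda_1+\lambda_k-\lambda_i-\lambda_j,\qquad
\phi_{jk}=\int_0^te^{-s(\lambda_k-\lambda_j)}\,ds .
\]
Note that $0<\phi_{ik}\le\phi_{jk}\le t$ for $i\le j\le k$. From now on $g_t=\gamma_h(t)$, the number $K>0$ is an upper bound for $\|h\|_{C^2}$, and $C$ denotes constants depending only on $g_0$ and $K$.

\begin{prop}\label{prop:bound}
For every eigenframe of $h$ at $p$, all $i\le j\le k$ and all $t\ge1$,
\begin{equation}\label{eq:bound}
e^{t\lambda_1}R(g_t)(p)\le Ct^2-\tfrac1{12}\,e^{t\kappa_{ijk}}\big(\phi_{jk}h_{ijk}-\phi_{ik}h_{jik}\big)^2 .
\end{equation}
\end{prop}

\begin{proof}
We apply \eqref{eq:scal} to $g_t$, using Duhamel's formula
\begin{equation}\label{eq:duhamel}
\nabla_Xe^{tA}=\int_0^te^{(t-s)A}(\nabla_XA)\,e^{sA}\,ds
\end{equation}
for $A=\pm H$. (Both sides solve $Y'=AY+(\nabla_XA)e^{tA}$ with $Y(0)=0$.)

For $s\ge0$, the operator norm of $e^{-sH}$ at $p$ is $e^{-s\lambda_1}$, so \eqref{eq:duhamel} gives $|\nabla e^{-sH}|\le Cse^{-s\lambda_1}$ at $p$. Differentiating \eqref{eq:duhamel} once more and inserting this bound, we get $|\nabla^2e^{-tH}|\le Ct^2e^{-t\lambda_1}$ at $p$. The inverse of $g_t$ is $e^{-tH}$ with an index raised by $g_0$. Thus the first two terms of \eqref{eq:scal} are at most $Ct^2e^{-t\lambda_1}$.

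For the last term we take $E_i=e^{-t\lambda_i/2}u_i$. By \eqref{eq:duhamel}, we have $(\nabla_{u_i}g_t)(u_j,u_k)=e^{t\lambda_k}\phi_{jk}h_{ijk}$. So for $i\le j\le k$ and $\rho=e^{t(\lambda_k-\lambda_i-\lambda_j)/2}$,
\[
a_{ijk}=\rho\,\phi_{jk}h_{ijk},\qquad
a_{jik}=\rho\,\phi_{ik}h_{jik},\qquad
a_{kij}=\rho^{-1}e^{-t\lambda_i}\phi_{ij}h_{kij}.
\]
Now $q(x,y,z)\ge(x-y)^2-2z(x+y)$, and the factor $\rho$ cancels in the product $z(x+y)$. Therefore
\begin{equation}\label{eq:triple}
q_{ijk}\ge\rho^2\big(\phi_{jk}h_{ijk}-\phi_{ik}h_{jik}\big)^2-4K^2e^{-t\lambda_i}\phi_{ij}\phi_{jk}.
\end{equation}
The subtracted term is at most $4K^2t^2e^{-t\lambda_1}$. By symmetry, \eqref{eq:triple} estimates every summand in \eqref{eq:scal}. Discarding all the squares but one gives \eqref{eq:bound}.
\end{proof}

\subsection{Twisted eigenframes}
The square in \eqref{eq:bound} is governed, for large $t$, by
\[
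w_{ijk}=(\lambda_k-\lambda_i)h_{ijk}-(\lambda_k-\lambda_j)h_{jik}.
\]

\begin{defin}
Let $\delta>0$. An eigenframe is \emph{$\delta$-twisted} if $\kappa_{ijk}>\delta$ and $|w_{ijk}|>\delta$ for some $i<j<k$. It is \emph{twisted} if it is $\delta$-twisted for some $\delta>0$. We let $\Y$ be the set of $h\in T_{g_0}\Metmu$ all of whose eigenframes are twisted.
\end{defin}

\begin{rem}
Where $H$ has simple eigenvalues, an eigenframe extends to a local field of eigenframes, and $w_{ijk}=-(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)\,g_0([u_i,u_j],u_k)$ for $i<j<k$. This is the link with the brackets of \cite{BBC}. We will not use it.
\end{rem}

\begin{cor}\label{cor:decay}
There is $T=T(g_0,K,\delta)\ge1$ such that, if $h$ has a $\delta$-twisted eigenframe at $p$, then $R(g_t)(p)\le-e^{\delta t/2}$ for all $t\ge T$.
\end{cor}

\begin{proof}
For $i<j<k$ as in the definition, $\delta<\kappa_{ijk}\le\lambda_k-\lambda_j\le\lambda_k-\lambda_i\le2K$. Evaluating the integrals $\phi_{jk}$ and $\phi_{ik}$, we find
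\[
\Big|\phi_{jk}h_{ijk}-\phi_{ik}h_{jik}-\frac{w_{ijk}}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}\Big|\le\frac{2K}{\delta}e^{-\delta t}.
\]
The fraction on the left has absolute value at least $\delta/(4K^2)$. So for $t$ large in terms of $g_0$, $K$ and $\delta$, inequality \eqref{eq:bound} gives
\[
e^{t\lambda_1}R(g_t)(p)\le Ct^2-\tfrac1{12}\big(\tfrac{\delta}{8K^2}\big)^2e^{\delta t}\le-e^{\delta t/2}.
\]
The claim follows because $\lambda_1\le0$.
\end{proof}

\begin{lem}\label{lem:open}
For each $h\in\Y$ there is $\delta>0$ such that all eigenframes of all $h'\in T_{g_0}\Metmu$ with $\|h'-h\|_{C^1}<\delta$ are $\delta$-twisted. In particular, $\Y$ is $C^1$-open.
\end{lem}

\begin{proof}
Otherwise there are $h^\nu\to h$ in $C^1$ and eigenframes $u^\nu$ of $h^\nu$ which are not $\frac1\nu$-twisted. A subsequence of $(u^\nu)$ converges in $P$ to an eigenframe of $h$, and this limit is $\delta$-twisted for some $\delta>0$. The defining inequalities are strict, so infinitely many $u^\nu$ are $\delta$-twisted as well, a contradiction.
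\end{proof}

\section{Perturbation of the initial direction}\label{sec:pert}

It remains to see that $\Y$ is dense. Let $\Sym_0(n)$ be the space of trace-free symmetric $n\times n$ matrices. We record the $1$-jet of $h$ in the basis $u\in P$ as
\[
J(h,u)=\big((h_{jk}),(h_{1jk}),\dots,(h_{njk})\big)\in W:=\Sym_0(n)^{n+1},
\]
and we also write $h_{jk}$, $\lambda_j$, $h_{ijk}$ for the corresponding linear functions on $W$.

\begin{lem}\label{lem:sard}
Let $Z\subset W$ be a finite union of submanifolds of codimension greater than $\dim P$. Then the set of $h$ with $J(h,u)\notin Z$ for all $u\in P$ is dense in $T_{g_0}\Metmu$ in the $C^\infty$ topology.
\end{lem}

\begin{proof}
For fixed $u$, the linear map $J(\cdot,u)$ is onto $W$. Indeed, let $x_i$ be the normal coordinates defined by $u$, extend $u$ by radial parallel transport, and cut off the tensor with matrix $A_0+\sum x_iA_i$ in this frame. Its jet is $(A_0,\dots,A_n)$. Surjectivity on a finite-dimensional subspace is an open condition on $u$, and $P$ is compact. So there is a finite-dimensional subspace $V\subset T_{g_0}\Metmu$ with $J(V,u)=W$ for all $u\in P$.

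For any $h$, the map $V\times P\to W$, $(v,u)\mapsto J(h+v,u)$, is then a submersion. The preimage of $Z$ is a finite union of submanifolds of dimension less than $\dim V$, so its projection to $V$ has measure zero. Choosing $v\to0$ outside this projection, we obtain the required approximations $h+v$ of $h$.
\end{proof}

Let $I=\{(j,k):1<j<k\le n\}$. For $S\subset I$, let $Z_S$ be the set of points of $W$ at which $\lambda_k>\lambda_1$ for all $(j,k)\in S$ and
\begin{equation}\label{eq:ZS}
h_{jk}=0\quad(1\le j<k\le n),\qquad
h_{1jk}=\begin{cases}\dfrac{\lambda_k-\lambda_j}{\lambda_k-\lambda_1}\,h_{j1k}&\text{for }(j,k)\in S,\\[2mm]
0&\text{for }(j,k)\in I\setminus S.\end{cases}
\end{equation}
The left-hand sides are distinct off-diagonal matrix entries, and none of them occurs on a right-hand side. Thus $Z_S$ is a graph over an open set in the remaining coordinates, and so a submanifold of codimension $\binom n2+\binom{n-1}2$.

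\begin{lem}\label{lem:rotate}
If an eigenframe $u$ of $h$ is not twisted, then $J(h,u')\in Z_S$ for some $S\subset I$ and some eigenframe $u'$ at the same point.
\end{lem}

\begin{proof}
Let $S=\{(j,k)\in I:\lambda_j<\lambda_k\}$. Since $\kappa_{1jk}=\lambda_k-\lambda_j$ and $u$ is not twisted, $w_{1jk}=0$ for all $(j,k)\in S$.

Group the vectors $u_2,\dots,u_n$ by eigenvalue. Replace each group by an orthonormal basis of its span which diagonalizes the restriction of the symmetric form $\nabla_{u_1}h$ to that span. Together with $u_1$, this gives an eigenframe $u'$ in which $h_{1jk}=0$ for $(j,k)\in I\setminus S$. For fixed $u_1$ and fixed eigenvalues, $w_{1jk}$ is bilinear in $(u_j,u_k)$. So for $(j,k)\in S$, the new $w_{1jk}$ is a linear combination of the old $w_{1j'k'}$ with $(j',k')\in S$, and still vanishes. These are the equations \eqref{eq:ZS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
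For $n\ge5$ we have $\binom{n-1}2>n$, so the codimension of each $Z_S$ exceeds $\dim P=\binom n2+n$. By Lemma \ref{lem:rotate} and Lemma \ref{lem:sard}, applied to $Z=\bigcup_SZ_S$, the set $\Y$ is dense. It is open by Lemma \ref{lem:open}.

Given $h\in\Y$, take $\delta$ from Lemma \ref{lem:open}, and $T$ from Corollary \ref{cor:decay} with $K=\|h\|_{C^2}+\delta$. Then \eqref{eq:rate} holds with the constant $\epsilon=\min\{\delta/2,1/T\}$ on the whole open $C^2$-ball of radius $\delta$ about $h$. Since \eqref{eq:rate} remains true when $\epsilon$ is decreased, a partition of unity on the metric space $(\Y,\|\cdot\|_{C^2})$ combines these constants into a continuous function.
\end{proof}

\section{Dimension four}\label{sec:four}

For $n=4$, the count above gives three equations where five are needed. It is observed in \cite[Corollary 3.1 and Remark 6.17]{BBC} that where all eigenvalues are simple, their derivatives along $u_1$ contribute further negative terms, of size $t^2e^{-t\lambda_1}$. We show that such terms are available as soon as $\lambda_1$ alone is simple.

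\begin{defin}
An eigenframe is \emph{$\delta$-stretched} if $\lambda_2-\lambda_1>\delta$ and $|w_{1jk}|>\delta$ for some $1<j\le k$. It is \emph{stretched} if it is $\delta$-stretched for some $\delta>0$.
\end{defin}

\begin{lem}\label{lem:stretched}
Corollary \ref{cor:decay} also holds for $\delta$-stretched eigenframes.
\end{lem}

\begin{proof}
Let $t\ge1$. In this proof, constants may also depend on $\delta$. We first show that if $\lambda_2-\lambda_1>\delta$ and $(i,j,k)\ne(1,1,1)$, then \eqref{eq:bound} holds with $Ct$ in place of $Ct^2$.

For every ordered triple other than $(1,1,1)$, the subtracted term in \eqref{eq:triple} is at most $4K^2te^{-t\lambda_1}/\delta$. Indeed, if $i=1$ then one of $\phi_{ij},\phi_{jk}$ is at most $1/\delta$, and if $i>1$ then $te^{-t\lambda_i}\le te^{-\delta t}e^{-t\lambda_1}\le e^{-t\lambda_1}/\delta$. The remaining triple contributes
\[
-\tfrac1{12}q_{111}=\tfrac14t^2e^{-t\lambda_1}h_{111}^2
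\]
to \eqref{eq:scal}, and the Ricci term is $O(e^{-t\lambda_1})$. Next, differentiating \eqref{eq:duhamel} gives
\[
\nabla^2_{u_i,u_j}e^{-tH}=B_{ij}+B_{ji}+O(te^{-t\lambda_1}),
\]
where the error comes from $\nabla^2H$, and
\[
B_{ij}=\int_\Delta e^{-s_0H}(\nabla_{u_i}H)\,e^{-s_1H}(\nabla_{u_j}H)\,e^{-s_2H}\,ds_1\,ds_2 .
\]
Here $s_0=t-s_1-s_2$, and $\Delta=\{s_0,s_1,s_2\ge0\}$ has area $t^2/2$. If $\Pi$ is the orthogonal projection onto the line through $u_1$, then $e^{-sH}=e^{-s\lambda_1}(\Pi+O(e^{-\delta s}))$ at $p$. Each function $e^{-\delta s_m}$ has integral at most $t/\delta$ over $\Delta$. Hence $B_{ij}=e^{-t\lambda_1}\big(\frac12t^2h_{i11}h_{j11}\Pi+O(t)\big)$, and
\[
-\nabla_i\nabla_jg_t^{ij}=e^{-t\lambda_1}\big(-t^2h_{111}^2+O(t)\big).
\]
The two terms containing $h_{111}^2$ have non-positive sum, which proves the improved form of \eqref{eq:bound}.

Now let $1<j\le k$ and $|w_{1jk}|>\delta$. For $d\ge0$, the integral $\phi=\int_0^te^{-sd}\,ds$ satisfies
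\[
d\le\phi^{-1}\le d+t^{-1}\qquad\text{and}\qquad e^{td/2}\phi\ge t .
\]
This is clear for $d=0$. For $d>0$ it follows from $\phi^{-1}-d=d/(e^{td}-1)$ and $e^{td/2}\phi=2\sinh(td/2)/d$. Consequently,
\begin{align*}
e^{t\kappa_{1jk}/2}\,\big|\phi_{jk}h_{1jk}-\phi_{1k}h_{j1k}\big|
&=e^{t(\lambda_k-\lambda_j)/2}\phi_{jk}\,\phi_{1k}\,\big|\phi_{1k}^{-1}h_{1jk}-\phi_{jk}^{-1}h_{j1k}\big|\\
&\ge\frac{t}{2K+1}\Big(|w_{1jk}|-\frac{2K}{t}\Big).
\end{align*}
For $t$ large in terms of $g_0$, $K$ and $\delta$, we conclude that
\[
e^{t\lambda_1}R(g_t)(p)\le Ct-\tfrac1{12}\big(\tfrac{\delta}{4K+2}\big)^2t^2\le-1.
\]
Finally, $0=\sum\lambda_i\ge n\lambda_1+(n-1)\delta$ gives $\lambda_1\le-\delta/2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\Y'$ be the set of $h$ each of whose eigenframes is twisted or stretched. Both notions are defined by strict inequalities, so the proof of Lemma \ref{lem:open} applies to $\Y'$, with `twisted or stretched' in place of `twisted'. Thus $\Y'$ is $C^1$-open, and \eqref{eq:rate} follows as before from Corollary \ref{cor:decay} and Lemma \ref{lem:stretched}.

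Since $\dim P=10$, density will follow from Lemma \ref{lem:sard} once we have finitely many submanifolds of $W$, of codimension at least $11$, such that every $h\notin\Y'$ has a jet $J(h,u)$ in one of them. So let $u$ be an eigenframe of $h$ which is neither twisted nor stretched. Its jet satisfies the six equations $h_{jk}=0$, $j<k$. Whenever $\lambda_k>\lambda_i$, the equation $w_{ijk}=0$ reads
\begin{equation}\label{eq:solve}
h_{ijk}=\frac{\lambda_k-\lambda_j}{\lambda_k-\lambda_i}\,h_{jik}.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose $\lambda_1<\lambda_2$. As $u$ is not stretched, \eqref{eq:solve} holds for the six triples $1=i<j\le k$. The left-hand sides are independent coordinates on $W$, since the trace condition on $(h_{1jk})$ can be solved for $h_{111}$, and none of them occurs on a right-hand side. We obtain a graph of codimension $6+6=12$.
\item Suppose $\lambda_1=\lambda_2<\lambda_3<\lambda_4$. Then $\kappa_{ijk}=\lambda_k-\lambda_j>0$ for all four triples $i<j<k$. As $u$ is not twisted, \eqref{eq:solve} holds for each of them, and again no left-hand side occurs on a right-hand side. With the equation $\lambda_1=\lambda_2$, we obtain a graph of codimension $6+4+1=11$.
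\item Suppose $\lambda_1=\lambda_2$, and also $\lambda_2=\lambda_3$ or $\lambda_3=\lambda_4$. By Lemma \ref{lem:rotate}, the jet of $h$ in an eigenframe at the same point lies in some $Z_S$, which has codimension $9$. The $\lambda_i$, subject to $\sum\lambda_i=0$, are among the free coordinates of this graph. The two equations between them therefore raise the codimension to $11$.
\end{itemize}
Hence $\Y'$ is dense.
\end{proof}

\begin{thebibliography}{BWZ}

\bibitem[Aub]{Aub} T. Aubin, \emph{M\'etriques riemanniennes et courbure}, J. Differential Geom. \textbf{4} (1970), 383--424.

\bibitem[BBC]{BBC} C. B\"ohm, T. Buttsworth and B. Clarke, \emph{Scalar curvature along Ebin geodesics}, arXiv:2307.15788.

\bibitem[BWZ]{BWZ} C. B\"ohm, M. Wang and W. Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. \textbf{14} (2004), 681--733.

\bibitem[Eb]{Eb} D. G. Ebin, \emph{The manifold of Riemannian metrics}, in: Global Analysis, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

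\bibitem[FG]{FG} D. S. Freed and D. Groisser, \emph{The basic geometry of the manifold of Riemannian metrics and of its quotient by the diffeomorphism group}, Michigan Math. J. \textbf{36} (1989), 323--344.

\bibitem[Hi]{Hi} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics \textbf{33}, Springer, 1976.

\bibitem[Lo]{Lo} J. Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. (2) \textbf{140} (1994), 655--683.

\bibitem[Na]{Na} M. Nardmann, \emph{Pseudo-Riemannian metrics with prescribed scalar curvature}, PhD thesis, Universit\"at Leipzig, arXiv:math/0409435.

\bibitem[Ng]{Ng} K. Nguyen, \emph{Scalar curvature under the collapse of metric}, arXiv:2210.16163.

\bibitem[vNW]{vNW} J. von Neumann and E. Wigner, \emph{\"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen}, Phys. Z. \textbf{30} (1929), 467--470.

\end{thebibliography}

\end{document}
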